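\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{{\cal D}}
\newcommand{\ov}{\overline}
\newcommand{\ModR}{{\rm Mod}\mbox{-}R}

\begin{document}

\title{Strictly atomic modules from Skolem functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Makkai proved that every definable category $\D$ has a $\varinjlim$-generating set of strictly $\D$-atomic modules, and that these provide $\D$-preenvelopes for all finitely presented modules. We give a short, self-contained proof over an arbitrary ring. Once the modules in $\D$ are equipped with Skolem functions, one can present them by generators and relations. We show that any module with a finite presentation of this kind is strictly $\D$-atomic, and both assertions follow.
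\end{abstract}

\tableofcontents

\section{Introduction}

The Mittag-Leffler and strict Mittag-Leffler conditions go back to Raynaud and Gruson \cite{RayGru}. Rothmaler \cite{RotHab} recognised the first as finite generation of pp-types and made it relative to a definable category $\D$. The relative form of the second gives the strictly $\D$-atomic modules. These can stand in for finitely presented objects, of which $\D$ may have none but $0$.

That there are enough such modules is a theorem of Makkai \cite[4.1]{MakkTop}, \cite[4.3, 4.4]{Makk}. As formulated by Prest \cite[\S 4.1]{PreSA}, it says that a set of strictly $\D$-atomic modules generates $\D$ under direct limits, and that every finitely presented module has a strictly $\D$-atomic $\D$-preenvelope. Makkai builds a term model by a Henkin-style construction. For countable rings there is a more algebraic proof, due to Prest and Rothmaler \cite[\S 4.2]{PreSA}, which meets the axioms of $\D$ one after another along a chain of finitely presented modules; Prest asks there for a comparable proof over any ring. One can also obtain the preenvelopes by writing $\D$ as an injectivity class, applying the small object argument, and reorganising the resulting cell complex as a directed colimit of finite ones by the methods of \cite[\S\S 3, 4]{MRV}. Each of these arguments builds a module by adjoining witnesses, shows that the result lies in $\D$, and extends morphisms by retracing the construction.

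Here we dispense with that construction. We equip the modules in $\D$ with functions which choose witnesses for pp formulas, and take the finitely presented algebras in the resulting class. They lie in $\D$ by definition, and their universal property supplies the morphisms. The one real step is to see that they are strictly atomic. For this, to map such an algebra $M$ to $D\in\D$, we choose suitable Skolem functions on $D\oplus M$, map $M$ there, and project to $D$. The proof needs no enumeration, transfinite recursion or axiomatisation of $\D$. It uses only that $\D$ is closed under products and pure submodules.

The preparatory ideas are old. Skolem functions and the purity argument in \ref{closure} are standard model theory, see \cite[\S 3.1]{Hod}, and the construction in \ref{pres} is Birkhoff's \cite{Birk}. Treating chosen witnesses as algebraic structure, so that free objects exist, is the idea behind algebraically fibrant objects \cite{Nik}, algebraic injectives \cite[\S 3]{Bou} and the Skolem chase of database theory \cite{Mar}. The existence of preenvelopes under our two closure conditions, without atomicity, is due to Rada and Saor\'{\i}n \cite{RadSaor}. The contribution of this note is \ref{main} and its proof, which we have not seen elsewhere. None of the results just cited is assumed.

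\vspace{4pt}

Section \ref{secback} fixes the definitions and Section \ref{secskolem} introduces Skolem modules. In Section \ref{secatomic} we prove \ref{main} and deduce Makkai's theorem, \ref{Mak}. The few facts about pp formulas that we use are collected in Section \ref{secmodth}.

\section{Background}\label{secback}

Let $R$ be any ring. Modules are right $R$-modules, tuples are finite, and ``morphism'' means $R$-linear map. We also allow $R$ to be a small preadditive category. In that case elements, variables and terms have sorts, indexed by the objects of $R$, all maps respect sorts, and the proofs are unchanged.

\vspace{4pt}

\noindent {\bf Convention:} $\D$ is a class of modules closed under isomorphism, direct products and pure submodules.

\vspace{4pt}

Every definable subcategory of $\ModR$ is such a class, and a definable category is one which is equivalent to a definable subcategory for some $R$ as above. So all definable categories are covered.

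A $\D${\bf -preenvelope} of a module $A$ is a morphism $A\to D_A$, with $D_A\in\D$, through which all morphisms from $A$ to members of $\D$ factor. A subset of $\D$ is $\varinjlim${\bf -generating} if each member of $\D$ is the direct limit of a directed system of modules from that subset.

\begin{definition}
A module $M\in\D$ is {\bf strictly} $\D${\bf -atomic} if, for each tuple $\ov a$ from $M$, there is a pp formula $\psi$ with $\ov a\in\psi(M)$ such that
\[
\mbox{whenever $D\in\D$ and $\ov b\in\psi(D)$, some morphism $M\to D$ takes $\ov a$ to $\ov b$.}
\]
\end{definition}

The definition in \cite{PreSA} also asks that $\psi$ should $\D$-generate the pp-type of $\ov a$, but that is automatic. If $\ov a$ satisfies a pp formula $\phi$ then so does every image of $\ov a$, so $\psi(D)\subseteq\phi(D)$ for all $D\in\D$. Conversely, those inclusions give $\ov a\in\phi(M)$, because $M\in\D$.

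\section{Skolem modules}\label{secskolem}

For each pp formula $\phi(x_1,\dots,x_n,y)$, where $n\geq 0$, introduce an $n$-ary operation symbol $s_\phi$.

\begin{definition}
A {\bf Skolem module} is a module $D\in\D$ together with functions $s_\phi:D^n\to D$, one for each $\phi$, such that for all $\ov c\in D^n$
\begin{equation}
D\models\exists y\,\phi(\ov c,y)\quad\Longrightarrow\quad D\models\phi(\ov c,s_\phi(\ov c)). \tag{S}
\end{equation}
A {\bf Skolem map} is a function between Skolem modules which commutes with all the $s_\phi$.
\end{definition}

The $s_\phi$ need not be additive, and the value $s_\phi(\ov c)$ is unrestricted when $\phi(\ov c,y)$ has no solution. We make two observations.

First, (S) constrains each value separately. So, by the axiom of choice, every $D\in\D$ can be made into a Skolem module, and in doing so we may prescribe any collection of values which individually satisfy (S).

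Second, the module operations are among the $s_\phi$: take $\phi$ to be $y=0$, $y=x_1+x_2$ or $y=x_1r$. So we can regard a Skolem module simply as an algebra with operations $s_\phi$. Subalgebras are then submodules, and Skolem maps are morphisms.

\begin{lemma}\label{closure}
Products and subalgebras of Skolem modules are Skolem modules.
\end{lemma}

\begin{proof}
A product lies in $\D$, and it satisfies (S) because pp formulas are evaluated coordinatewise.

Let $N$ be a subalgebra of a Skolem module $D$. Suppose that a finite linear system $\theta(\ov c,y_1,\dots,y_k)$, with $\ov c$ from $N$, is solvable in $D$. Applying (S) to $\exists y_2\dots\exists y_k\,\theta$ gives a solution whose first entry lies in $N$. Append that entry to $\ov c$ and repeat; after $k$ steps we have a solution in $N$. Thus $N$ is pure in $D$. Hence $N\in\D$, and $N$ inherits (S).
\end{proof}

By a {\bf term} we mean an expression built from variables and the symbols $s_\phi$.

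\begin{lemma}\label{pres}
Let $\ov x$ be a tuple of variables and $E$ a finite set of equations between terms in $\ov x$. There is a Skolem module $M$, generated as an algebra by a solution $\ov g$ of $E$, with the following property. For every solution $\ov b$ of $E$ in a Skolem module $N$, there is a unique Skolem map $M\to N$ taking $\ov g$ to $\ov b$.
\end{lemma}

\begin{proof}
Let $T$ be the algebra of terms in $\ov x$. Evaluation at a solution of $E$ in a Skolem module $N$ is a homomorphism $T\to N$. The kernels of all these homomorphisms form a set $P$ of congruences on $T$. By \ref{closure}, each $T/\rho$ with $\rho\in P$ is a Skolem module, and hence so is $M=T/\bigcap P$, which embeds in $\prod_{\rho\in P}T/\rho$. The image $\ov g$ of $\ov x$ generates $M$ and satisfies $E$, and each of the evaluation maps factors uniquely through $M$.
\end{proof}

We write $M=\langle\ov x\mid E\rangle$ and call $M$ a {\bf finitely presented Skolem module}. Its underlying $R$-module need not be finitely generated.

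\section{Strictly atomic modules}\label{secatomic}

\begin{theorem}\label{main}
Every finitely presented Skolem module is strictly $\D$-atomic.
\end{theorem}

\begin{proof}
Let $M=\langle\ov x\mid E\rangle$, with generators $\ov g$, and let $\ov a=(a_1,\dots,a_m)$ be from $M$. Choose a finite set $W$ of terms in $\ov x$, closed under subterms, which contains the variables $\ov x$, both sides of each equation in $E$ and, for each $j$, a term whose value at $\ov g$ is $a_j$. Put $C=\{t(\ov g):t\in W\}$, a finite subset of $M$.

Each term $s_\phi(t_1,\dots,t_n)\in W$ gives an equality
\[
s_\phi(\ov c)=d\quad\mbox{in }M,\qquad\mbox{where }\ov c=(t_1(\ov g),\dots,t_n(\ov g)),
\]
between elements of $C$. Call these finitely many equalities the {\bf steps}. Take a variable $z_c$ for each $c\in C$, and let $\chi(\ov z)$ be the conjunction of the pp formulas $\phi(z_{c_1},\dots,z_{c_n},z_d)$, over those steps for which $M\models\phi(\ov c,d)$. We view a solution of $\chi$ in a module $D$ as a function $h:C\to D$. The inclusion $C\to M$ is one such solution.

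We {\bf claim} that every solution $h:C\to D$ with $D\in\D$ extends to a morphism $M\to D$. The theorem follows from this, on taking $\psi(\ov v)$ to be
\[
\exists\ov z\,\Big(\chi(\ov z)\wedge\bigwedge_{j=1}^m v_j=z_{a_j}\Big).
\]

To prove the claim, put $c'=(hc,c)\in D\oplus M$ for $c\in C$, and note that $D\oplus M\in\D$. On $D\oplus M$ prescribe
\[
s_\phi(\ov c\,')=d'\qquad\mbox{for each step }s_\phi(\ov c)=d.
\]
This is unambiguous, because $\ov c\,'$ determines $\ov c$, and $\phi$ and $\ov c$ determine $d$. It also respects (S). For if $\phi(\ov c\,',y)$ has a solution in $D\oplus M$, then $\phi(\ov c,y)$ has one in $M$, so $M\models\phi(\ov c,d)$ by (S). This step therefore contributes a conjunct to $\chi$, which gives $D\models\phi(h\ov c,hd)$. Hence $D\oplus M\models\phi(\ov c\,',d')$.

So we can make $D\oplus M$ into a Skolem module with these prescribed values. By induction on subterms,
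\[
t(\ov g\,')=t(\ov g)'\qquad\mbox{for all }t\in W.
\]
In particular $\ov g\,'$ satisfies $E$, so \ref{pres} gives a Skolem map $f:M\to D\oplus M$ with $f\ov g=\ov g\,'$. By the same equalities, $fc=c'$ for all $c\in C$. The composite of $f$ with the projection to $D$ is a morphism extending $h$.
\end{proof}

\begin{example}
The summand $M$ cannot be left out of this argument. Let $\D$ be the class of all abelian groups, let $M=\langle x\mid\emptyset\rangle$ with generator $g$, and let $\phi(x,y)$ be $x=2y$. There is a Skolem map from $M$ to ${\mathbb Z}$, with suitable Skolem functions, which takes $g$ to $1$ and $s_\phi(g)$ to $0$. So $g\notin 2M$ and $g\neq s_\phi(g)$. For $W=\{x,s_\phi(x)\}$ the conjunction $\chi$ is therefore empty, and the claim gives a morphism $M\to{\mathbb Z}$ with $g\mapsto 2$ and $s_\phi(g)\mapsto 0$. This is never a Skolem map, since (S) forces $s_\phi(2)=1$ in ${\mathbb Z}$. In ${\mathbb Z}\oplus M$ the obstruction disappears, because $(2,g)$ is not divisible by $2$.
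\end{example}

\subsection{Strictly atomic generators}

\begin{theorem}[Makkai]\label{Mak}
Let $\D$ be a definable subcategory of $\ModR$ or, more generally, any class as in the Convention.

\noindent (a) There is a $\varinjlim$-generating set of strictly $\D$-atomic modules in $\D$.

\noindent (b) Every finitely presented $R$-module $A$ has a $\D$-preenvelope $A\to D_A$ with $D_A$ strictly $\D$-atomic.
\end{theorem}

\begin{proof}
(a) Up to isomorphism there is only a set of finitely presented Skolem modules, and by \ref{main} they are strictly $\D$-atomic. Given $D\in\D$, make it into a Skolem module. Consider the pairs $\lambda=(X,E)$, where $X$ is a finite subset of $D$, used also as a set of variables, and $E$ is a finite set of equations between terms in $X$ which are true in $D$. These pairs are directed by inclusion. By \ref{pres}, the modules $M_\lambda=\langle X\mid E\rangle$ form a directed system with compatible maps to $D$.

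The induced morphism $\varinjlim M_\lambda\to D$ is surjective, since each element of $D$ lies in some $X$. It is also injective: if the element of $M_\lambda$ represented by a term $t$ maps to $0$ in $D$, then it already maps to $0$ at the index $(X,E\cup\{t=0\})$.

(b) Present $A$ by generators $\ov a$ and a finite set $E$ of linear relations. These relations are equations between terms, so we can form $D_A=\langle\ov x\mid E\rangle$, which is strictly $\D$-atomic by \ref{main}. Its generators $\ov g$ satisfy $E$, so $\ov a\mapsto\ov g$ defines a morphism $i:A\to D_A$. Given a morphism $u:A\to D\in\D$, make $D$ into a Skolem module. Since $u\ov a$ satisfies $E$, there is a Skolem map $f:D_A\to D$ with $f\ov g=u\ov a$, that is, with $fi=u$.
\end{proof}

\begin{remark}
The preenvelopes in (b) are functorial. For every Skolem module $N$, composition with $i$ is a bijection from the Skolem maps $D_A\to N$ to ${\rm Hom}_R(A,N)$. So a morphism $A\to B$ of finitely presented modules induces a unique compatible Skolem map $D_A\to D_B$. Also, counting terms gives $|D_A|\leq|R|+\aleph_0$.
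\end{remark}

\section{Background from Model Theory}\label{secmodth}

A full account of these notions is in \cite{PreNBK}. The facts below are immediate from the definitions.

\paragraph{Pp formulas}
A {\bf pp formula} $\phi(\ov x)$ has the form $\exists\ov y\,\theta(\ov x,\ov y)$, where $\theta$ is a finite system of homogeneous $R$-linear equations. We write $M\models\phi(\ov a)$, or $\ov a\in\phi(M)$, when $\theta(\ov a,\ov y)$ is solvable in $M$. Up to equivalence, pp formulas are closed under finite conjunction, substitution of variables and existential quantification. Morphisms preserve them. A tuple in a direct product satisfies a pp formula exactly when each of its coordinate tuples does.

\paragraph{Purity and definable subcategories}
A submodule $N$ of $M$ is {\bf pure} if a tuple from $N$ satisfies the same pp formulas in $N$ as in $M$. A {\bf definable subcategory} of $\ModR$ is the full subcategory specified by a set of conditions $\phi(M)=\psi(M)$, with $\phi,\psi$ pp. Such conditions pass to products and to pure submodules.

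\paragraph{Pp-types}
The {\bf pp-type} of a tuple $\ov a$ in $M$ is the set of pp formulas which it satisfies. It is $\D${\bf -generated} by $\psi$ if it consists of exactly those $\phi$ such that $\psi(D)\subseteq\phi(D)$ for all $D\in\D$.

\end{document}
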